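\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\Lk}{\mathcal L_\kappa}
\newcommand{\ph}{\phi_\kappa}
\newcommand{\lk}{\lambda_\kappa}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\WW}{\mathbf W}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathfrak M^+}

\title{\bf\Large Good boundary measures for semilinear elliptic equations\\
with Hardy potentials: a proof by differentiation of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation (E) $-\Delta u-\frac{\kappa}{d^2(x)}u+|u|^{q-1}u=0$, with
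$0<\kappa\le\frac14$, in a bounded smooth domain. Gkikas and V\'eron proved that, for
supercritical $q$, a positive measure is the boundary value of a solution of (E) exactly when it
does not charge the null sets of a certain Besov capacity. We give a short proof of this theorem
from the Green kernel estimate and the Lebesgue--Besicovitch differentiation theorem. It uses no
lifting, no interpolation and no estimate of derivatives. It also gives a pointwise criterion:
$\mu$ is a boundary value if and only if its Wolff potential is finite $\mu$-almost everywhere.
\end{abstract}

\tableofcontents

\section{Introduction}

In a bounded smooth domain $\Om\subset\R^N$, $N\ge2$, with $d(x)=\operatorname{dist}(x,\bd)$,
consider the problem
\begin{equation}\label{P}
\Lk u+|u|^{q-1}u=0\quad\text{in }\Om,\qquad u=\mu\quad\text{on }\bd,
\qquad\text{where }\ \Lk=-\Delta-\frac{\kappa}{d^2(x)}.
\end{equation}
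Here $q>1$ and $\mu$ belongs to the cone $\MM(\bd)$ of positive Radon measures on $\bd$. If a
solution exists, $\mu$ is called a \emph{good measure}. For $\kappa=0$ the good measures were
identified by Le Gall \cite{LG} when $q=2$, by Dynkin and Kuznetsov \cite{DK} when $q\le2$, and
by Marcus and V\'eron \cite{MV1,MV2} in general. We shall always suppose that
\begin{equation}\label{hyp}
0<\kappa\le\frac14,\qquad
\lk:=\inf_{v\in C_0^\infty(\Om)\setminus\{0\}}\frac{Q(v)}{\int_\Om v^2dx}>0,
\quad\text{where }\ Q(v)=\int_\Om\Big(|\nabla v|^2-\frac{\kappa}{d^2}v^2\Big)dx.
\end{equation}
The second condition is automatic if $\Om$ is convex or, more generally, if $-\Delta d\ge0$
\cite{BM,BFT}. Put
\[
\alpha_+=1+\sqrt{1-4\kappa},\qquad a=\frac{\alpha_+}2\in\Big[\frac12,1\Big),\qquad
q_c=\frac{N+a}{N-2+a},\qquad q'=\frac q{q-1}.
\]
Let $\ph$ be the first eigenfunction of $\Lk$ and $G$ its Green kernel. For a fixed $x_0\in\Om$,
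the Martin kernel and the Martin integral of $\mu$ are
\begin{equation}\label{martin}
K(x,y)=\lim_{z\to y}\frac{G(x,z)}{G(x_0,z)}\quad(y\in\bd),\qquad
\KK[\mu](x)=\int_{\bd}K(x,y)\,d\mu(y).
\end{equation}
As in \cite{GV}, a \emph{weak solution} of \eqref{P} is a function
$u\in L^q_{\ph}(\Om):=L^q(\Om,\ph dx)$ such that
\begin{equation}\label{weak}
\int_\Om\big(u\Lk\eta+|u|^{q-1}u\,\eta\big)dx=\int_\Om\KK[\mu]\,\Lk\eta\,dx
\qquad\forall\eta\in\mathbf X_\kappa(\Om),
\end{equation}
where $\mathbf X_\kappa(\Om)=\{\eta:\ d^{-a}\eta\in H^1(\Om,d^{2a}dx),\
\ph^{-1}\Lk\eta\in L^\infty(\Om)\}$.

In the \emph{subcritical range} $q<q_c$ all measures are good; see Marcus and Nguyen \cite{MN}
and Gkikas and V\'eron \cite{GV}. For the \emph{supercritical range} $q\ge q_c$ we introduce the
Wolff potential
\begin{equation}\label{wolff}
\WW[\mu](y)=\int_0^1\left(\frac{\mu(B_r(y))}{r^{N-2+a}}\right)^{q-1}r\,dr
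\end{equation}
and establish the following statement.

\medskip
\noindent{\bf Theorem A} {\it Assume \eqref{hyp} and $q\ge q_c$, and set
$s=2-\frac{2+\alpha_+}{2q'}$. For $\mu\in\MM(\bd)$ the following are equivalent:

\smallskip
\noindent{\rm(i)} problem \eqref{P} has a weak solution;

\smallskip
\noindent{\rm(ii)} $\mu(E)=0$ for every Borel set $E\subset\bd$ of zero
$C^{\R^{N-1}}_{s,q'}$-capacity;

\smallskip
\noindent{\rm(iii)} $\WW[\mu](y)<\infty$ for $\mu$-almost every $y$.

\smallskip
\noindent The solution is then unique and nonnegative.}
\medskip

The equivalence of (i) and (ii) is the main result of Gkikas and V\'eron
\cite[Theorem D]{GV}. Their results on removable sets and on the trace of arbitrary positive
solutions are not considered here. For related results with other Hardy potentials, see \cite{GN}.

In \cite{GV} necessity is proved by the method of \cite{MV2}. Capacitary functions are lifted
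into $\Om$ by the heat semigroup of $\bd$, and two derivatives of the lifting are controlled by
real interpolation and by bounds on $\nabla\ph$. Sufficiency combines the Besov estimate of
\cite{MV3} with the approximation theorem of Feyel--de la Pradelle and Dal Maso. For $\kappa=0$,
Ancona and Marcus \cite{AM}, continuing \cite{Ma}, found a potential-theoretic approach, which is
the closest in spirit to ours. It covers Lipschitz domains and general nonlinearities, and it
relies on the Martin theory and the boundary Harnack principle for $-\Delta+u^{q-1}$.

None of these tools is needed below. If $u$ is a solution, the finite measure $\nu=|u|^qd^adx$ is
singular with respect to $\mu$, since one lives in $\Om$ and the other on $\bd$. By
differentiation of measures, the Green potential of $|u|^q$ is therefore negligible against
$\KK[\mu]$ near $\mu$-almost every point. There $u$ is as large as $\KK[\mu]$, and Fubini's
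theorem turns $\nu(\Om)<\infty$ into (iii). Conversely, under (iii) the restrictions of $\mu$ to
the sets $\{\WW[\mu]\le k\}$ form an explicit approximating sequence.

Several ingredients have antecedents. The comparison of $u$ with $\KK[\mu]$ is an averaged form of
the relative Fatou theorem; a nontangential form, for $\kappa$ below the Hardy constant of $\Om$,
is in \cite{MN}. Condition (iii) is a nonlinear analogue of the cone condition in Ancona's
appendix to \cite{VY}. The equivalence of (ii) and (iii) belongs to the theory of Hedberg and
Wolff \cite{HW,AH}; we prove it anyway, Wolff's inequality included. Solving the equation by
monotone approximation of the measure goes back to Baras and Pierre \cite{BP}.

Apart from textbook material, we quote only Proposition \ref{known}, which predates \cite{GV} and
is the starting point of that paper too. The existence of the limit \eqref{martin} and the
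integral form of \eqref{weak} are verified in the Appendix, so that no result of \cite{GV} is
used.

\section{The linear operator $\Lk$}

We write $A\lesssim B$ if $A\le cB$ with $c=c(\Om,\kappa,q,x_0)$, and $A\approx B$ if
$A\lesssim B\lesssim A$. We set
\begin{equation}\label{m}
m=N-2+2a,\qquad\text{so that}\qquad N-1\le m<N.
\end{equation}

\subsection{The first eigenfunction and the Green kernel}

Let $\mathbf H$ be the completion of $C_0^\infty(\Om)$ for the norm $Q^{1/2}$. For
$f\in L^2(\Om)$, the function $\GG[f]=\int_\Om G(\cdot,z)f(z)dz$ is the only $\eta\in\mathbf H$
with $\Lk\eta=f$. In particular $\GG[\ph]=\lk^{-1}\ph$.

\begin{prop}[\cite{DD,FMT}]\label{known}
Assume \eqref{hyp}. Then $\ph\approx d^a$, the space $C_0^\infty(\Om)$ is dense in
$H^1(\Om,d^{2a}dx)$, and
\begin{equation}\label{green}
G(x,z)\lesssim\frac{d^a(x)d^a(z)}{|x-z|^m}\qquad\forall x,z\in\Om,
\end{equation}
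with the reverse inequality when $d(x)d(z)\le|x-z|^2$.
\end{prop}

The density is \cite[Theorem 2.11]{FMT}, and the bounds on $G$ are contained in
\cite[Corollary 1.9]{FMT} if $N\ge3$. For all $N\ge2$ they follow from
\cite[Corollary 1.8]{FMT}. This says that the heat kernel lies between two functions of the form
$c\min\{1,(d(x)d(z)/t)^a\}\,t^{-N/2}e^{-c'|x-z|^2/t}$ up to some time $T$, and is comparable to
$d^a(x)d^a(z)e^{-\lk t}$ afterwards. One integrates over all $t$ for the upper bound, and over
$t\approx|x-z|^2$ for the lower bound.

Fix a smooth exhaustion $\{\Om_j\}$ of $\Om$. In $\Om_j$ the operator $\Lk$ has bounded
coefficients and is coercive, so it obeys the maximum principle. Its Green kernels $G_j$ increase
to $G$, because $\GG_j[f]$ is the orthogonal projection in $\mathbf H$ of $\GG[f]$ onto
$H^1_0(\Om_j)$. Hence the usual Riesz decomposition holds: if $v\ge0$ and $\Lk v=\tau\ge0$ in the
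sense of distributions, then $v-\GG[\tau]$ is nonnegative and $\Lk$-harmonic. Taking
$v=\GG[f]-w$, with $0\le f\in L^1_{\ph}(\Om)$, we see that
\begin{equation}\label{riesz}
0\le w\le\GG[f]\ \text{ and }\ \Lk w\le0\quad\Longrightarrow\quad w=0.
\end{equation}

\subsection{The Martin kernel and weak solutions}

Fix $x\in\Om$ and $y\in\bd$. By Proposition \ref{known},
\begin{equation}\label{ratio}
\frac{G(x,z)}{G(x_0,z)}\approx\frac{d^a(x)}{|x-y|^m}
\qquad\text{for all $z\in\Om$ close enough to $y$.}
\end{equation}
Letting $z\to y$ (Lemma \ref{limit}) we get
\begin{equation}\label{kernel}
K(x,y)\approx\frac{d^a(x)}{|x-y|^m}\qquad\forall(x,y)\in\Om\times\bd.
\end{equation}
As $m<N$, the $\Lk$-harmonic function $\KK[\mu]$ is integrable. The elements of
$\mathbf X_\kappa(\Om)$ are the functions $\GG[f]$ with $f/\ph$ bounded (Lemma \ref{test}). Thus,
by Fubini's theorem, $u\in L^q_{\ph}(\Om)$ satisfies \eqref{weak} if and only if
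\begin{equation}\label{int}
u+\GG[|u|^{q-1}u]=\KK[\mu]\qquad\text{a.e. in }\Om.
\end{equation}

\section{The nonlinear problem with boundary measures}

We use the Lebesgue--Besicovitch theorem \cite[\S1.6]{EG} in the following form.

\medskip
\noindent(D) {\it If $\sigma,\tau$ are finite positive Borel measures on $\R^N$, then
$\tau(B_r(y))/\sigma(B_r(y))$ has a finite limit as $r\to0$ for $\sigma$-a.e.\ $y$. If $\tau$ and
$\sigma$ are mutually singular, the limit is zero $\sigma$-a.e.}
\medskip

All the computations lead to the same exponent,
\begin{equation}\label{theta}
\theta:=2-(q-1)(N-2+a)=N+a-q(m-a)=sq-(q-1)(N-1).
\end{equation}
Note that $q\ge q_c$ means $\theta\le0$. For a finite positive measure $\sigma$ we have
\[
\WW[\sigma](y)=\int_0^1r^\theta\sigma(B_r(y))^{q-1}\frac{dr}r,
\qquad\text{and we set}\qquad \EE(\sigma)=\int\WW[\sigma]\,d\sigma.
\]
Whether these quantities are finite does not change if $B_r$ is replaced by $B_{cr}$, or the upper
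limit $1$ by another positive number. For $\mu\in\MM(\bd)$ let
\begin{equation}\label{muk}
\mu_k=\chi_{\{\WW[\mu]\le k\}}\,\mu.
\end{equation}
Then $\EE(\mu_k)\le k\mu(\bd)$, and (iii) says that $\mu_k\uparrow\mu$.

\subsection{Capacity and the Wolff potential}

In this subsection $q\ge q_c$ and $n=N-1$, so that $0<s<sq'\le n$. The Bessel kernel
$\mathcal B_s$ of $\R^n$ is comparable to $|x|^{s-n}$ for $|x|<1$ and decays exponentially. The
Bessel capacity is
\[
C^{\R^n}_{s,q'}(E)=\inf\big\{\|f\|_{L^{q'}}^{q'}:\ f\ge0,\ \mathcal B_s*f\ge1\text{ on }E\big\}.
\]
It is equivalent to the capacity of the Besov space $B^{s,q'}(\R^n)$ \cite[\S4.4]{AH}, so either
may be used in (ii). Its null sets are transferred to $\bd$ by local charts. By the dual
definition of capacity \cite[\S2.5]{AH}, a Borel subset of $\R^n$ has positive capacity if and
only if it carries a compactly supported positive measure $\sigma\ne0$ with
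$\mathcal B_s*\sigma\in L^q$.

The next lemma is Wolff's inequality \cite{HW} in qualitative form. The summation by parts in its
proof is a standard device, see \cite{COV}.

\begin{lemma}\label{HW}
A Borel set $E\subset\bd$ has positive capacity if and only if it carries a measure
$\sigma\in\MM(\bd)$ with $\sigma\ne0$ and $\EE(\sigma)<\infty$.
\end{lemma}

\begin{proof}
Finiteness of $\EE$ is preserved by restriction and by bi-Lipschitz maps. So it suffices to show,
for $\sigma$ compactly supported in $\R^n$, that $\mathcal B_s*\sigma\in L^q$ if and only if
$\EE(\sigma)<\infty$. Put
\[
r_j=2^{-j},\qquad f_j(x)=r_j^{s-n}\sigma(B_{r_j}(x)),\qquad
e_j=r_j^\theta\int\sigma(B_{r_j}(y))^{q-1}d\sigma(y).
\]
The two conditions read $\sum_{j\ge0}f_j\in L^q$ and $\sum_{j\ge0}e_j<\infty$. We have
\begin{equation}\label{sum}
\sum_jf_j^q\le\Big(\sum_jf_j\Big)^q\le q\sum_jf_j\Big(\sum_{i\le j}f_i\Big)^{q-1}
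\lesssim\sum_j\sum_{i\le j}2^{(j-i)s/2}f_jf_i^{q-1},
\end{equation}
the last step because $\sum_{i\le j}f_i\lesssim\max_{i\le j}2^{(j-i)\epsilon}f_i$ for
$\epsilon=\frac s{2(q-1)}$. By Fubini's theorem,
\[
\int f_jf_i^{q-1}dx=r_j^{s-n}r_i^{(s-n)(q-1)}
\int\!\!\int_{B_{r_j}(y)}\sigma(B_{r_i}(x))^{q-1}dx\,d\sigma(y).
\]
For $i\le j$ this is $\lesssim2^{-(j-i)s}e_{i-1}$, as $B_{r_i}(x)\subset B_{2r_i}(y)$. For $i=j$
it is $\gtrsim e_{j+1}$, as $B_{r_j}(x)\supset B_{r_j/2}(y)$ when $x\in B_{r_j/2}(y)$.
Integrating \eqref{sum} gives
$\sum_{j\ge1}e_j\lesssim\|\sum_jf_j\|_{L^q}^q\lesssim\sum_{j\ge-1}e_j$.
\end{proof}

\begin{prop}\label{cap}
Conditions {\rm(ii)} and {\rm(iii)} are equivalent.
\end{prop}

\begin{proof}
If (iii) holds and $\mu(E)>0$, then $\sigma=\chi_E\mu_k$ is nonzero for large $k$ and
$\EE(\sigma)<\infty$. So $E$ has positive capacity.

For the converse we show that the Borel set $E=\{y\in\bd:\WW[\mu](y)=\infty\}$ has zero capacity.
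Let $\sigma$ be carried by $E$, with $\EE(\sigma)<\infty$. For $\sigma$-a.e.\ $y$ we have
$\WW[\sigma](y)<\infty$ and, by (D), $\mu(B_r(y))=O(\sigma(B_r(y)))$ as $r\to0$. At such a point
$\WW[\mu](y)<\infty$, that is, $y\notin E$. Hence $\sigma=0$.
\end{proof}

\subsection{Good measures}

Theorem A follows from Proposition \ref{cap} and the next result.

\begin{theorem}\label{main}
Assume \eqref{hyp} and $q>1$. A measure $\mu\in\MM(\bd)$ is good if and only if
$\WW[\mu]<\infty$ $\mu$-a.e. The solution is then unique and nonnegative.
\end{theorem}

One potential estimate is needed for existence.

\begin{lemma}\label{pot}
If $\sigma\in\MM(\bd)$ and $\EE(\sigma)<\infty$, then $\KK[\sigma]\in L^q_{\ph}(\Om)$.
\end{lemma}

\begin{proof}
Let $R=2\operatorname{diam}\Om$. By \eqref{kernel},
\[
\KK[\sigma](x)\lesssim\int_{d(x)}^R\frac{\sigma(B_t(x))}{t^{m-a}}
\Big(\frac{d(x)}t\Big)^a\frac{dt}t.
\]
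The measure $(d(x)/t)^a\,dt/t$ has mass at most $1/a$ on $(d(x),R)$. H\"older's inequality and
$d(x)\le t$ give
\[
\KK[\sigma](x)^q\,d^a(x)\lesssim\int_0^Rt^{a-q(m-a)}\sigma(B_t(x))^q\frac{dt}t.
\]
Moreover
\[
\int_{\R^N}\sigma(B_t(x))^qdx=\int\!\!\int_{B_t(y)}\sigma(B_t(x))^{q-1}dx\,d\sigma(y)
\lesssim t^N\int\sigma(B_{2t}(y))^{q-1}d\sigma(y).
\]
Since $N+a-q(m-a)=\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency and uniqueness]
Let $h_k=\KK[\mu_k]$, with $\mu_k$ as in \eqref{muk}. Then $h_k\in L^q_{\ph}(\Om)$ by Lemma
\ref{pot}, and $h_k\uparrow\KK[\mu]$. As $0$ is a subsolution and $h_k$ a supersolution, the
equation $\Lk u+u^q=0$ has a solution $u_{k,j}$ in $\Om_j$, equal to $h_k$ on $\partial\Om_j$,
and
\[
0\le u_{k,j}\le h_k,\qquad u_{k,j}+\GG_j[u_{k,j}^q]=h_k\quad\text{in }\Om_j.
\]
By comparison, $u_{k,j}$ decreases in $j$ and increases in $k$. Let first $j\to\infty$, by
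dominated convergence: $G(x,\cdot)h_k^q$ is integrable for a.e.\ $x$. Then let $k\to\infty$, by
monotone convergence. We obtain $u\ge0$ with $u+\GG[u^q]=\KK[\mu]$ a.e. Integration against $\ph$
gives $\int_\Om u^q\ph dx\le\lk\int_\Om\KK[\mu]\ph dx<\infty$, so $u$ is a weak solution.

If $v$ is another one, then $\Lk|u-v|\le0$ by Kato's inequality, and $|u-v|\le\GG[u^q+|v|^q]$ by
\eqref{int}. Thus $u=v$ by \eqref{riesz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Let $u$ be a weak solution and let $\nu$ be the finite measure $\chi_\Om|u|^qd^adx$. Denote by
$\mathbf n_y$ the outward unit normal at $y\in\bd$, and choose $r_0>0$ such that
$d(y-r\mathbf n_y)=r$ for all $y\in\bd$ and $0<r\le r_0$. The ball
$D_r(y)=B_{r/2}(y-r\mathbf n_y)$ satisfies
\begin{equation}\label{ball}
\frac r2<d(x)\le|x-y|<\frac{3r}2\qquad\forall x\in D_r(y).
\end{equation}
We write $\langle f\rangle_{y,r}$ for the mean value of $f$ over $D_r(y)$.

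\smallskip
\noindent{\it Step 1: averaging the equation.} For every $z\in\R^N$,
\begin{equation}\label{mean}
\big\langle|\cdot-z|^{-m}\big\rangle_{y,r}\approx\max\{r,|y-z|\}^{-m}
=m\int_r^\infty\chi_{B_t(y)}(z)\frac{dt}{t^{m+1}}.
\end{equation}
Indeed, if $|y-z|\ge3r$, then $|x-z|\approx|y-z|$ on $D_r(y)$. Otherwise
$D_r(y)\subset B_{5r}(z)$, and we use $m<N$. Now \eqref{int} implies
$\KK[\mu]\le|u|+\GG[|u|^q]$. Divide by $d^a$ and take the mean value over $D_r(y)$. By
\eqref{green}, \eqref{kernel} and \eqref{mean},
\begin{equation}\label{key}
\int_r^\infty\frac{\mu(B_t(y))}{t^{m+1}}\,dt\lesssim r^{-a}\langle|u|\rangle_{y,r}
+\int_r^\infty\frac{\nu(B_t(y))}{t^{m+1}}\,dt.
\end{equation}

\smallskip
\noindent{\it Step 2: absorbing the last term.} Apply (D) with $\sigma=\mu$, taking for $\tau$
first the surface measure of $\bd$, and then $\nu$, which is singular with respect to $\mu$. For
$\mu$-a.e.\ $y$ we get
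\[
t^{N-1}=O\big(\mu(B_t(y))\big)\quad\text{and}\quad\nu(B_t(y))=o\big(\mu(B_t(y))\big)
\qquad\text{as }t\to0.
\]
Fix such a point $y$. The left-hand side of \eqref{key} is finite for each $r$. By the first
relation and $m\ge N-1$, it tends to infinity as $r\to0$. By the second relation, the ratio of
the last integral in \eqref{key} to the left-hand side then tends to zero. So there is $r(y)>0$
such that, for $r<r(y)$,
\[
r^{-m}\mu(B_{3r}(y))\lesssim\int_r^\infty\frac{\mu(B_t(y))}{t^{m+1}}\,dt
\lesssim r^{-a}\langle|u|\rangle_{y,r}.
\]
Jensen's inequality and \eqref{ball} give
$\langle|u|\rangle_{y,r}^q\lesssim r^{-N-a}\nu(D_r(y))$. In view of \eqref{theta},
\begin{equation}\label{point}
r^\theta\mu(B_{3r}(y))^{q-1}\lesssim\frac{\nu(D_r(y))}{\mu(B_{3r}(y))}\qquad\forall r<r(y).
\end{equation}

\smallskip
\noindent{\it Step 3: integration.} By Fubini's theorem and \eqref{ball},
\[
\int_{\bd}\int_0^{r_0}\frac{\nu(D_r(y))}{\mu(B_{3r}(y))}\frac{dr}r\,d\mu(y)
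\le\int_\Om\int_{2d(x)/3}^{2d(x)}
\left(\int_{B_{3r/2}(x)}\frac{d\mu(y)}{\mu(B_{3r}(y))}\right)\frac{dr}r\,d\nu(x)
\le\nu(\Om)\ln3.
\]
The integral in parentheses is at most $1$, because $B_{3r}(y)\supset B_{3r/2}(x)$ whenever
$y\in B_{3r/2}(x)$. Hence, for $\mu$-a.e.\ $y$, the right-hand side of \eqref{point} is
integrable near $0$ with respect to $dr/r$. So is the left-hand side, which means that
$\WW[\mu](y)<\infty$.
\end{proof}

\noindent{\bf Remark.} If $1<q<q_c$, then $\theta>0$ and $\WW[\mu]$ is bounded, so Theorem
\ref{main} shows that every positive measure is good. If $q\ge q_c$, then
$\WW[\delta_y](y)=\infty$ and no Dirac mass is good.

\section{Appendix: the Martin limit and the test functions}

The two linear facts below concern only the formulation of problem \eqref{P}. They are known
\cite{GV,BGT}, and we derive them directly from Proposition \ref{known}. The first proof ends with
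the classical uniqueness argument for kernel functions, as in \cite{CFMS}.

\begin{lemma}\label{limit}
The limit in \eqref{martin} exists. It is $\Lk$-harmonic in $x$ and continuous in $y$.
\end{lemma}

\begin{proof}
Fix $y\in\bd$ and put $P(x)=d^a(x)|x-y|^{-m}$. Let $\mathcal H$ be the cone of nonnegative
$\Lk$-harmonic functions $h$ such that $h/P$ is bounded. We claim that
\begin{equation}\label{claim}
h\approx h(x_0)P\qquad\forall h\in\mathcal H.
\end{equation}
The function $v_k=\min\{h,k\ph\}$ is $\Lk$-superharmonic and lies below $\GG[k\lk\ph]$. By the
Riesz decomposition and \eqref{riesz}, $v_k=\GG[\tau_k]$ with $\tau_k=\Lk v_k\ge0$. The measure
$\tau_k$ is carried by $\{h\ge k\ph\}$. Since $h/\ph=O(|x-y|^{-m})$, this set lies in any given
neighbourhood of $y$ when $k$ is large. For fixed $x$ and large $k$ we thus have
$h(x)=\GG[\tau_k](x)$ and $h(x_0)=\GG[\tau_k](x_0)$, and \eqref{claim} follows from
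\eqref{ratio}.

By Harnack's inequality and \eqref{ratio}, every sequence $z_j\to y$ has a subsequence along which
$G(\cdot,z_j)/G(x_0,z_j)$ converges locally uniformly to an element of $\mathcal H$ equal to $1$
at $x_0$. Let $h_1,h_2$ be two such limits and $t=\inf h_1/h_2\le1$. Then
$h_1-th_2\in\mathcal H$, so $h_1-th_2\gtrsim(1-t)h_2$ by \eqref{claim}. The definition of $t$
forces $t=1$. Hence $h_1\ge h_2$, and $h_1=h_2$ by symmetry. Continuity in $y$ follows because the
limit exists at every boundary point.
\end{proof}

\begin{lemma}\label{test}
$\mathbf X_\kappa(\Om)=\{\GG[f]:\ f/\ph\in L^\infty(\Om)\}$.
\end{lemma}

\begin{proof}
It suffices to prove that $\mathbf H=d^aH^1(\Om,d^{2a}dx)$. Let $v$ be Lipschitz with compact
support in $\Om$. Since $\kappa=a(1-a)$ and $|\nabla d|=1$ a.e.,
\[
Q(d^av)=\int_\Om d^{2a}|\nabla v|^2dx+a\int_\Om\nabla d\cdot\nabla(d^{2a-1}v^2)\,dx.
\]
Let $Z$ be a smooth vector field on $\overline\Om$ equal to $\nabla d$ near $\bd$, and put
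$S=\int_\Om d^{2a}(v^2+|v||\nabla v|)dx$. Replacing $\nabla d$ by $Z$ changes the last integral
by $O(S)$. An integration by parts then bounds it by a multiple of $\int_\Om d^{2a-1}v^2dx$, and
a second one gives
\[
2a\int_\Om d^{2a-1}v^2dx=\int_\Om v^2Z\cdot\nabla d^{2a}\,dx+O(S)=O(S).
\]
So $Q(d^av)=\int_\Om d^{2a}|\nabla v|^2dx+O(S)$. As $Q(d^av)\ge\lk\int_\Om d^{2a}v^2dx$, Young's
inequality yields $Q(d^av)\approx\|v\|^2_{H^1(\Om,d^{2a}dx)}$. The density statement in
Proposition \ref{known} completes the proof.
\end{proof}

\end{document}
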